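\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{gabber}{Gabber's presentation lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator{\Spec}{Spec}

\title[Quotients of strongly $\A^1$-invariant sheaves]
{Quotients of strongly $\A^1$-invariant sheaves:\\
a short proof by patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an $\A^1$-invariant quotient of a strongly
$\A^1$-invariant sheaf of groups is strongly $\A^1$-invariant. Choudhury
and Hogadi stated this over perfect fields and deduced that the motivic
Hurewicz map is surjective. Our proof works over every field and uses only
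patching of torsors and Gabber's presentation lemma. It needs neither gerbes
nor Morel's theorem that strongly $\A^1$-invariant abelian sheaves are
strictly $\A^1$-invariant. The same argument also proves Morel's theorem,
over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\Sm_k$ the category of smooth separated $k$-schemes
of finite type. Sheaves, torsors and cohomology are taken in the Nisnevich
topology. A presheaf $E$ on $\Sm_k$ is \emph{$\A^1$-invariant} if
$E(U)\to E(\A^1_U)$ is bijective for all $U$. A sheaf of groups $G$ is
\emph{strongly $\A^1$-invariant} if $H^0(-,G)$ and $H^1(-,G)$ are
$\A^1$-invariant. An abelian sheaf $M$ is \emph{strictly $\A^1$-invariant}
if all the $H^n(-,M)$ are.

\begin{theorem}\label{A}
Let $k$ be any field, $G$ a strongly $\A^1$-invariant sheaf of groups on
$\Sm_k$, and $G\to H$ an epimorphism of sheaves of groups. Then $H$ is
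strongly $\A^1$-invariant if and only if it is $\A^1$-invariant.
\end{theorem}

\subsection*{Previous results}
For perfect $k$ this is the main theorem of Choudhury and Hogadi
\cite[Theorem 1.3]{CH}. Their argument has three ingredients:
\begin{enumerate}
\item Giraud's theory of bands, gerbes and non-abelian $H^2$;
\item the strong $\A^1$-invariance of the centre of a strongly
$\A^1$-invariant sheaf, which they prove using the $\A^1$-model structure;
\item Morel's theorem that, over a perfect field, strongly $\A^1$-invariant
abelian sheaves are strictly $\A^1$-invariant \cite[Theorem 5.46]{Morel}.
\end{enumerate}
The third is the deepest. Its proof goes through Milnor--Witt $K$-theory,
transfers and the Rost--Schmid complex; see Bachmann's account \cite{Bach}.

Bachmann found a gap in the use of (1), namely in Lemma 2.9 of the published
version of \cite{CH}; see \cite[Introduction]{ABH} and \cite[\S4]{BHS}. The
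2026 corrigendum \cite{BHS} records the general proof as still incomplete.
The complete proofs that we know of cover the following cases, over a
perfect field, and all of them use (3):
\begin{itemize}
\item the kernel of $G\to H$ is central (Asok--Fasel--Hopkins
\cite[\S3.1]{AFH}, Balwe--Hogadi--Sawant \cite[\S4]{BHS});
\item $G$ is $\A^1$-solvable or locally nilpotent (Asok--Bachmann--Hopkins
\cite[\S2]{ABH}).
\end{itemize}
In \cite{ABH}, a sheaf $G$ for which Theorem~\ref{A} holds is called
\emph{very strongly $\A^1$-invariant}, and this property is carried as an
extra hypothesis.

\subsection*{What is new}
We prove Theorem~\ref{A} in full, using none of (1), (2), (3). To our
knowledge this is also its first complete proof. Beyond basic facts on
henselian rings and the Nisnevich topology, the only input is Gabber's
presentation lemma. This is a purely geometric statement, and it is already
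one of the inputs to (3).

The idea is as follows. Gabber's lemma reduces the theorem to trivializing
an $H$-torsor on $\A^1_S$, with $S$ henselian local, that is trivial outside
a closed subset $Z$ finite over $S$. Such a torsor is given by a single
transition function. We lift that function to $G$ only on a Zariski
neighbourhood of the generic points of the closed fibre. Since $S$ is
henselian, the locus that we discard is again finite over $S$, so it can be
added to $Z$. The torsor then comes from a $G$-torsor, and is therefore
trivial.

The same argument works in higher degrees, and proves (3) without the
perfectness assumption.

\begin{theorem}\label{B}
Over any field, a strongly $\A^1$-invariant sheaf of abelian groups is
strictly $\A^1$-invariant.
\end{theorem}

The imperfect case is listed as open in \cite[Remark 1.4]{CH}. For related
results on sheaves with transfers, due to Suslin, Druzhinin and Garkusha,
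see \cite{Gar} and the references there. Theorem~\ref{B} is not used in the
proof of Theorem~\ref{A}. Together they give the two general applications
stated in \cite{CH}.

\begin{corollary}\label{C}
\textup{(a)} Over any field, the image and the kernel of a homomorphism of
strongly $\A^1$-invariant sheaves of groups are strongly $\A^1$-invariant.

\textup{(b)} For a pointed $\A^1$-connected simplicial sheaf $\mathcal X$
over a perfect field, the Hurewicz map
$\pi_1^{\A^1}(\mathcal X)\to H_1^{\A^1}(\mathcal X)$ is an epimorphism of
sheaves.
\end{corollary}

\subsection*{Sources of the method}
The induction in Proposition~\ref{criterion} adapts the method of
Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; compare \cite{CTHK} and
\cite[Proposition 2.2]{AHW}. Lemma~\ref{enlarge} is a form of henselian
Weierstrass preparation. Step 1 of the proof of Theorem~\ref{A} reproves
facts known from \cite{CH} and \cite{Morel}. The use of the Leray spectral
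sequence is familiar from Voevodsky's theory of sheaves with transfers; see
for instance \cite{GP}.

\section{Conventions and standard facts}\label{standard}

Throughout, either $n=1$ and $L$ is a sheaf of groups, or $n\ge2$ and $L$ is
an abelian sheaf. \emph{Theorem~\ref{A} needs only $n=1$.} \'Etale maps are
separated and of finite type.

The map $E(U)\to E(\A^1_U)$ is always injective, since restriction to the
zero section is a left inverse. If $E$ is $\A^1$-invariant, every section
over $\A^1_U$ is the pullback of its restriction to the zero section. Hence
a subpresheaf of an $\A^1$-invariant presheaf is $\A^1$-invariant.

\subsection*{Limits}
As usual, we also evaluate sheaves on \emph{essentially smooth} schemes.
These are the noetherian cofiltered limits $X=\lim X_\lambda$ of objects of
$\Sm_k$ along affine \'etale maps. Sections and cohomology over $X$ are the
colimits of those over the $X_\lambda$. In particular, $\A^1$-invariance
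extends to such schemes.

A \emph{henselization} is a scheme $S=\Spec\mathcal O^h_{T,t}$, where $t$ is
any point of some $T\in\Sm_k$. This includes the spectrum of the function
field of an irreducible $T$. We have $H^n(S,L)=*$, and schemes \'etale over
$\A^1_S$ are essentially smooth.

\subsection*{Patching}
An \emph{\'etale neighbourhood} of a closed subset $Z\subset W$ is an
\'etale map $X\to W$ that is an isomorphism over $Z_{\mathrm{red}}$. We
identify $Z$ with its preimage. The schemes $X\setminus Z$, $X$,
$W\setminus Z$ and $W$ then form an elementary distinguished square
\cite[\S3.1]{MV}. So a torsor on $W$ is the same thing as a torsor on $X$, a
torsor on $W\setminus Z$, and an isomorphism between them over
$X\setminus Z$. For abelian $L$ there is a Mayer--Vietoris sequence, natural
in the square:
\[
H^{n-1}(X\setminus Z,L)\xrightarrow{\partial}H^n(W,L)\to
H^n(X,L)\oplus H^n(W\setminus Z,L)\to H^n(X\setminus Z,L).
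\]
In both cases we get:
\begin{itemize}
\item[(P)] A class in $H^n(X,L)$ that is trivial on $X\setminus Z$ is the
pullback of a class in $H^n(W,L)$ that is trivial on $W\setminus Z$.
\end{itemize}

\begin{gabber}
Let $U$ be a smooth irreducible affine $k$-scheme of dimension $d\ge1$, let
$Z\subset U$ be a principal divisor, and let $u\in Z$ be a closed point.
After replacing $U$ by an open neighbourhood of $u$, and $Z$ by its
intersection with that neighbourhood, there are an open subscheme
$T\subset\A^{d-1}_k$ and an \'etale map $e\colon U\to\A^1_T$ such that
$e|_Z$ is a closed immersion, $e^{-1}(e(Z))=Z$, and $Z$ is finite over $T$.
\end{gabber}

This is \cite[Theorem 3.1.1]{CTHK} for infinite $k$ and
\cite[Theorem 1.1]{HK} for finite $k$; see also \cite[Theorem 2.1]{AHW}.

\section{Reduction to classes with finite support}

\begin{lemma}\label{descent}
Assume that $H^i(-,L)$ is $\A^1$-invariant for $i<n$. Let $T\in\Sm_k$ and
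$\alpha\in H^n(\A^1_T,L)$. If $\alpha$ is trivial on $\A^1_S$ for every
henselization $S$ of $T$, then $\alpha$ is pulled back from $T$.
\end{lemma}

\begin{proof}
Let $p\colon\A^1_T\to T$ be the projection. For $n=1$, represent $\alpha$ by
a torsor $P$. The sheaf $p_*P\colon T'\mapsto P(\A^1_{T'})$ has sections
locally on $T$, by hypothesis. The group $L(T')=L(\A^1_{T'})$ acts simply
transitively on $P(\A^1_{T'})$ whenever this set is nonempty. So $p_*P$ is
an $L$-torsor. The canonical map $p^*p_*P\to P$ is a map of torsors, hence
an isomorphism.

For $n\ge2$ we have $p_*L=L$ and $R^ip_*L=0$ for $0<i<n$. The Leray spectral
sequence gives an exact sequence
\[
H^n(T,L)\to H^n(\A^1_T,L)\to H^0(T,R^np_*L),
\]
and by hypothesis the image of $\alpha$ on the right is zero in every stalk.
\end{proof}

\begin{proposition}\label{criterion}
Assume that $H^i(-,L)$ is $\A^1$-invariant for $i<n$, and that the following
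condition holds.
\begin{itemize}
\item[$(\mathrm F_n)$] For every henselization $S$ and every closed
$Z\subset\A^1_S$ finite over $S$, each class in $H^n(\A^1_S,L)$ that is
trivial on $\A^1_S\setminus Z$ is trivial.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] for $U$ essentially smooth, every class in $H^n(U,L)$ is Zariski
locally trivial;
\item[(b)] $H^n(-,L)$ is $\A^1$-invariant.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y$ be $\Spec k$ or $\A^1_k$. We claim that for $U\in\Sm_k$, every class
$\alpha\in H^n(Y\times U,L)$ is trivial Zariski locally on $U$. For
$Y=\Spec k$ this gives (a), by passage to the limit. For $Y=\A^1_k$ it gives
(b), by Lemma~\ref{descent}.

We prove the claim by induction on $\dim U$. We may take $U$ affine and
irreducible, with function field $F$. First, $\alpha$ is trivial on $Y_F$.
This is clear for $Y=\Spec k$. A class on $\A^1_F$ is trivial at the generic
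point, hence outside finitely many closed points, hence trivial by
$(\mathrm F_n)$ with $S=\Spec F$.

So $\alpha$ is trivial on $Y\times(U\setminus Z)$, where $Z$ is the zero
locus of a nonzero function. This settles the case $\dim U=0$. In general it
remains to treat a neighbourhood of each closed point $u\in Z$. Shrink $U$
around $u$ and choose $U\to\A^1_T$ as in Gabber's lemma. Then
\[
Y\times U\longrightarrow Y\times\A^1_T=\A^1_{Y\times T}
\]
is an \'etale neighbourhood of $Y\times Z$, and $Y\times Z$ is finite over
$Y\times T$. By (P), $\alpha$ is the pullback of a class $\beta$ on
$\A^1_{Y\times T}$ that is trivial outside $Y\times Z$. By $(\mathrm F_n)$,
the class $\beta$ is trivial on $\A^1_S$ for every henselization $S$ of
$Y\times T$. By Lemma~\ref{descent}, it is the pullback of a class $\gamma$
on $Y\times T$. Since $\dim T<\dim U$, the class $\gamma$ is trivial Zariski
locally on $T$. Hence its pullback $\alpha$ is trivial Zariski locally
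on $U$.
\end{proof}

\section{Enlarging the support}

Let $S=\Spec R$ be a henselization with closed point $s$. Let
$Z\subset\A^1_S$ be closed and finite over $S$, and let $z_1,\dots,z_r$ be
its points over $s$.

A \emph{chart} at $z_i$ is an \'etale map $e_i\colon X_i\to\A^1_S$ with a
point $x_i$ over $z_i$ such that $\kappa(x_i)=\kappa(z_i)$. By the
definition of the Nisnevich topology, any class in $H^n(\A^1_S,L)$ is
trivial on some chart at $z_i$. The closed fibre $(X_i)_s$ is a smooth curve
over $\kappa(s)$. Write $\xi_i$ for the generic point of its component
through $x_i$. This point maps to the generic point of $\A^1_s$, so
$\xi_i\notin e_i^{-1}(Z)$.

\begin{lemma}\label{enlarge}
For each $i$, let $X_i$ be a chart at $z_i$ and let
$V_i\subset X_i\setminus e_i^{-1}(Z)$ be an open set containing $\xi_i$.
Then there are open sets $X_i'\subset X_i$ containing $x_i$, and a closed
set $Z'\subset\A^1_S$ containing $Z$, such that:
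\begin{itemize}
\item $Z'$ is finite over $S$, and its points over $s$ are $z_1,\dots,z_r$;
\item $X'=\coprod X_i'$ is an \'etale neighbourhood of $Z'$, and
$X'\setminus Z'=\coprod(X_i'\cap V_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The reduced closed subscheme $D_i=X_i\setminus V_i$ contains $x_i$ but not
$\xi_i$, so it is quasi-finite over $S$ at $x_i$. Since $S$ is henselian,
$\Spec\mathcal O_{D_i,x_i}$ is open and closed in $D_i$ and finite over $S$
\cite[18.5.11]{EGA}. Remove the rest of $D_i$ from $X_i$. Now
$D_i=\Spec B$, where $B$ is a finite local $R$-algebra.

Let $B'\subset B$ be the image of $R[t]=\mathcal O(\A^1_S)$. It is a local
ring, whose maximal ideal $\mathfrak m$ corresponds to $z_i$. Since $e_i$ is
unramified, $B/\mathfrak mB=\kappa(x_i)=\kappa(z_i)=B'/\mathfrak m$. By
Nakayama's lemma, $B'=B$. So $e_i$ maps $D_i$ isomorphically onto a closed
subscheme $Z_i\subset\A^1_S$. The $Z_i$ are pairwise disjoint, because they
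are closed and local with distinct closed points. Put $Z'=\bigcup Z_i$.

The subscheme $D_i$ is the image of a section of the \'etale map
$e_i^{-1}(Z_i)\to Z_i$. It is therefore open in $e_i^{-1}(Z_i)$, and so in
$e_i^{-1}(Z')$. Let $X'_i$ be the complement in $X_i$ of the closed set
$e_i^{-1}(Z')\setminus D_i$. The preimage of $Z'$ in $X'$ is then
$\coprod D_i\cong Z'$, and its complement is $\coprod(X'_i\cap V_i)$.

It remains to see that $Z\subset Z'$. Since $Z$ is finite over $S$, any
$z\in Z$ specializes to some $z_i$. So $z$ lies in the open set $e_i(X_i')$.
A preimage of $z$ in $X_i'$ is not in $V_i$, so it is in $D_i$. Hence
$z\in Z_i$.
\end{proof}

\section{Proof of Theorem \ref{A}}

One implication holds by definition. For the other, assume that $H$ is
$\A^1$-invariant, and let $K$ be the kernel of $G\to H$. For every
henselization $S$ we have
\begin{equation}\label{G}
H^1(\A^1_S,G)=H^1(S,G)=*. \tag{$\dagger$}
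\end{equation}

\smallskip\noindent
\emph{Step 1: sections of $H$ over essentially smooth schemes lift to $G$
Zariski locally.}
Consider the exact sequence of pointed sets
\[
G(\A^1_S)\to H(\A^1_S)\to H^1(\A^1_S,K)\to H^1(\A^1_S,G)=*.
\]
By $\A^1$-invariance the first map is $G(S)\to H(S)$. This is a stalk of
$G\to H$, so it is surjective. Hence $H^1(\A^1_S,K)=*$, and $K$ satisfies
$(\mathrm F_1)$. Also $K$ is $\A^1$-invariant, as a subsheaf of $G$. By
Proposition~\ref{criterion}(a), $K$-torsors are Zariski locally trivial. The
lifts of a section of $H$ form a $K$-torsor, so they exist Zariski locally.

\smallskip\noindent
\emph{Step 2: $H$ satisfies $(\mathrm F_1)$.}
Let $Z\subset\A^1_S$ be closed and finite over a henselization $S$. Let $P$
be an $H$-torsor on $\A^1_S$ with a section $\sigma$ over
$\A^1_S\setminus Z$. At each $z_i$ choose a chart $X_i$ over which $P$ has a
section $\tau_i$, and write
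\[
\sigma=\tau_i\,h_i,\qquad h_i\in H\bigl(X_i\setminus e_i^{-1}(Z)\bigr).
\]
By Step 1, $h_i$ lifts to some $g_i\in G(V_i)$, where
$V_i\subset X_i\setminus e_i^{-1}(Z)$ is an open neighbourhood of $\xi_i$.

Take $X'$ and $Z'$ as in Lemma~\ref{enlarge}. The torsor $P$ is obtained by
patching the trivial torsors on $X'$ and $\A^1_S\setminus Z'$ along
$(h_i)\in H(X'\setminus Z')$. This element is the image of
$(g_i)\in G(X'\setminus Z')$. Patching trivial $G$-torsors along $(g_i)$
therefore gives a $G$-torsor on $\A^1_S$ that induces $P$. That $G$-torsor
is trivial by \eqref{G}, so $P$ is trivial.

\smallskip
By Proposition~\ref{criterion}(b), $H^1(-,H)$ is $\A^1$-invariant. \qed

\section{Morel's theorem and the Hurewicz map}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ be abelian and strongly $\A^1$-invariant. Let $n\ge2$, and assume by
induction that $H^i(-,M)$ is $\A^1$-invariant for $i<n$. Then
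$H^{n-1}(\A^1_S,M)=H^{n-1}(S,M)=0$ for every henselization $S$, so
$(\mathrm F_{n-1})$ holds. By Proposition~\ref{criterion}(a), classes of
degree $n-1$ are Zariski locally trivial. By Proposition~\ref{criterion}(b),
it suffices to prove $(\mathrm F_n)$.

Let $\alpha\in H^n(\A^1_S,M)$ vanish outside a closed set $Z$ finite over
$S$. Choose charts $X_i$ on which $\alpha$ vanishes. After applying
Lemma~\ref{enlarge} with $V_i=X_i\setminus e_i^{-1}(Z)$, we may assume that
$X=\coprod X_i$ is an \'etale neighbourhood of $Z$. By Mayer--Vietoris,
$\alpha=\partial\delta$ for some $\delta\in H^{n-1}(X\setminus Z,M)$.

The class $\delta$ vanishes on an open neighbourhood
$V_i\subset X_i\setminus e_i^{-1}(Z)$ of each $\xi_i$. Apply
Lemma~\ref{enlarge} to these new $V_i$. We get $X'\subset X$ and
$Z'\supset Z$ with $\delta|_{X'\setminus Z'}=0$. The distinguished square of
$(X',Z')$ maps to that of $(X,Z)$, by the identity on $\A^1_S$. Let
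$\partial'$ be its boundary map. Naturality gives
\[
\alpha=\partial\delta=\partial'(\delta|_{X'\setminus Z'})=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(a) The image is a subsheaf of the target, so it is $\A^1$-invariant. By
Theorem~\ref{A} it is strongly $\A^1$-invariant. By Step 1 of the proof of
that theorem, the kernel is $\A^1$-invariant and satisfies $(\mathrm F_1)$.
So it is strongly $\A^1$-invariant by Proposition~\ref{criterion}(b).

(b) Write $h\colon\pi\to N$ for the Hurewicz map. As in \cite{CH}, we start
from Morel's description of this map \cite[6.1, 6.23, 6.35]{Morel}: the
sheaf $\pi$ is strongly $\A^1$-invariant, the sheaf $N$ is strictly
$\A^1$-invariant, and every homomorphism from $\pi$ to a strictly
$\A^1$-invariant sheaf factors uniquely through $h$. We assume $k$ perfect
only in order to quote these facts.

Factor $h$ as $\pi\xrightarrow{q}I\xrightarrow{j}N$, where $I$ is the image
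sheaf. By (a) and Theorem~\ref{B}, $I$ is strictly $\A^1$-invariant. So
$q=\rho h$ for some $\rho\colon N\to I$. Then $j\rho h=h$, and uniqueness
gives $j\rho=\mathrm{id}_N$. Hence $I=N$.
\end{proof}

The connectedness hypothesis in (b) is the one in the abstract of \cite{CH}.
It cannot be dropped: a simplicial circle with a disjoint base point has
trivial $\pi_1^{\A^1}$, while its $H_1^{\A^1}$ is $\mathbb Z$.

\end{document}
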